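\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title[Irreducible modules for affine cosets]{Classification of irreducible highest weight modules for cosets of affine vertex algebras at generic level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
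\newcommand{\m}{\mathsf m}
\newcommand{\q}{\mathsf q}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Let $V$ be a simple vertex operator algebra and $C$ the coset of an affine vertex subalgebra attached to a reductive group $G$. Assume that the level is irrational and that the multiplicity spaces of $V$ are $C_1$-cofinite $C$-modules. We prove that every irreducible highest weight $C$-module is realized on affine singular vectors of an irreducible $V$-module. When the derived group of $G$ is simply connected, this realization is a bijection. The $C$-module need not be $C_1$-cofinite, and no tensor category of $C$-modules is used.

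We also prove the cofiniteness hypothesis for all but countably many levels in every family with a simple, strongly finitely generated large level limit. The realization theorem therefore holds unconditionally, at generic level, for diagonal cosets and for all affine cosets of affine vertex algebras and $\mathcal W$-algebras of simple Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a simple vertex operator algebra containing the affine vertex algebra $V^k(\g)$ of a reductive Lie algebra $\g$, and put
\[
C=\Com(V^k(\g),V).
\]
Let $G$ be the connected group of automorphisms of $V$ with Lie algebra $\g$, with maximal torus $T$ and Weyl group $\mathsf W$. For a weak $V$-module $W$ and $\lambda\in\h^*$, the space of affine singular vectors
\[
\Sing_\lambda(W)=\{w\in W\mid \widehat\n w=0,\ x_0w=\lambda(x)w\ (x\in\h)\}
\]
is a $C$-module. A basic question about the coset construction is whether all irreducible $C$-modules arise in this way.

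For commuting pairs of regular vertex operator algebras, Krauel and Miyamoto showed that every irreducible module of the coset occurs in a module of the ambient algebra \cite{KM}. For abelian $\g$, this was proved in \cite{CKLR} for modules that belong to a vertex tensor category. Adamovi\'c and Wang \cite{AW} observed that the parafermion algebra of $\mathfrak{sl}_2$ has irreducible highest weight modules that are not $C_1$-cofinite, and that no suitable tensor category is known to contain them all. They answered the question for that algebra by computing Zhu's algebra from explicit generators and relations.

We answer it for arbitrary reductive $\g$ at generic level. In the statement, $C(E)$ is the multiplicity space in $V$ of the Weyl module with top space $E$. Each weight has a \emph{class} in $T/\mathsf W$, and every class contains weights that we call \emph{reduced}. These notions are defined in Section~\ref{sec:setup}.

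\begin{theorem}[cf.\ Theorems~\ref{thm:real} and~\ref{thm:class}]\label{thm:main}
Assume that the level is irrational and that every $C(E)$ is $C_1$-cofinite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every irreducible highest weight $C$-module embeds in $\Sing_\lambda(W)$ for some irreducible weak $V$-module $W$ and some reduced weight $\lambda$.
\item Suppose that the derived group of $G$ is simply connected, and choose a reduced weight $\lambda_\gamma$ in each class $\gamma\in T/\mathsf W$. Consider the pairs $(\gamma,W)$ in which $W$ is an irreducible weak $V$-module and $\Sing_{\lambda_\gamma}(W)$ is a highest weight $C$-module. Then
\[
(\gamma,W)\longmapsto\Sing_{\lambda_\gamma}(W)
\]
is a bijection from the isomorphism classes of such pairs onto the isomorphism classes of irreducible highest weight $C$-modules.
\end{enumerate}
\end{theorem}

The hypothesis concerns only $V$. The module to be realized is arbitrary, and so is its class, which may be resonant.

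\begin{theorem}[cf.\ Theorem~\ref{thm:cof}]\label{thm:intro-cof}
The hypotheses of Theorem~\ref{thm:main} hold if $G$ is a torus and $V$ is strongly finitely generated. They also hold for all but countably many members of any large level family in the sense of Definition~\ref{def:family}.
\end{theorem}

Examples of such families are $V^k(\g)\ot F$ with its diagonal affine subalgebra, and $\mathcal W^k(\g',f)$ with any reductive affine subalgebra; see Section~\ref{sec:examples}.

\subsection*{Construction of $V$-modules from $C$-modules}
Let $M$ be an irreducible highest weight $C$-module. Conformal blocks with $M$ at the origin and multiplicity spaces at other points form local systems. Moving a point around the origin turns them into a \emph{trace functor} on the Drinfeld category of $G$. The trigonometric Knizhnik--Zamolodchikov (KZ) equation with highest weight $\lambda$ gives a second trace functor.

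The main step is a universal property of the second functor for reduced $\lambda$ (Proposition~\ref{prop:univ}). It yields a nonzero morphism to the first functor, for a suitable $\lambda$. The monodromies of the two kinds of blocks then cancel. The resulting rational functions define a $V$-module containing $M$.

\subsection*{Relation with earlier work}
The differential equations of Section~\ref{sec:blocks} are obtained by Huang's method \cite{Huang}. Proposition~\ref{prop:fusion} is a version, for conformal blocks, of the mirror equivalence of \cite{CKM,McRae}; those papers assume a tensor category of $C$-modules. Trace functors on quantum group categories are closely related to the annular categories of \cite{BBJ}. Proposition~\ref{prop:univ} is a KZ analogue of the description of annihilators of Verma modules \cite{Jantzen,JL}. The ambient module is found inside Li's regular representation \cite{LiReg}.

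Large level families are due to Creutzig and Linshaw \cite{CL1,CL2}. In Lemma~\ref{lem:orb} we combine Linshaw's use of Weyl's invariant theory \cite{Linshaw} with the partial translations and auxiliary pairs that Riesen used for finite groups \cite{Riesen}.

\subsection*{Scope}
For nonabelian $\g$ we do not prove cofiniteness at every irrational level, and we do not determine the countable exceptional set. Rational levels on the simple ideals of $\g$, and superalgebras, are not treated. The module $W$ need not be bounded below; Remark~\ref{rem:G2} shows that one cannot in general place $M$ in the top space of a $V$-module.

\section{Setup}\label{sec:setup}

The following conventions are in force in Sections~\ref{sec:mult}--\ref{sec:class}.

\begin{itemize}[leftmargin=2em]
\item $V=\bigoplus_{n\in\frac12\Z_{\ge0}}V_n$ is a simple, purely even vertex operator algebra with $V_0=\C\one$ and $\dim V_n<\infty$. We write $Y(a,z)=\sum a_jz^{-j-1}$.

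\item $\g=\n_-\oplus\h\oplus\n\subset V_1$ is a reductive Lie algebra of primary currents, with level form $k$. Its zero modes integrate to a faithful algebraic action of a connected reductive group $G$. The Borel subalgebras are $\mathfrak b,\mathfrak b_-$, and $\rho$ is the Weyl vector. Put $\widehat\g_-=t^{-1}\g[t^{-1}]$, $\widehat\n=\n\oplus t\g[t]$ and $\widehat\n_-=\n_-\oplus\widehat\g_-$.

\item The form $\kappa=k+\frac12(\text{Killing form})$ is nondegenerate. On the $s$-th simple ideal it is $\kappa_s$ times the normalized form. We assume that the level is \emph{irrational}, meaning that $\Q\cap\sum_s\Q\kappa_s^{-1}=0$. This is no restriction if $\g$ is abelian. Fix a $\Q$-linear map $\q:\C\to\Q$ with $\q(1)=1$ and $\q(\kappa_s^{-1})=0$ for all $s$.

\item For $\kappa$-dual bases of $\g$, put $\Omega=\sum x_a\ot x^a$ and $h=\frac12\sum x_ax^a$. With $\kappa(e_\alpha,e_{-\alpha})=1$, let
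$\Omega^\pm=\frac12\Omega_\h+\sum_{\alpha>0}e_{\pm\alpha}\ot e_{\mp\alpha}$. On a tensor product of irreducible $G$-modules, no two eigenvalues of $\Omega$ differ by a nonzero rational number.

\item $\D$ is the Drinfeld category. Its objects are the finite-dimensional algebraic $G$-modules. Its associator comes from the system $\partial_j\Phi=-\sum_{i\ne j}\Omega_{ij}(z_j-z_i)^{-1}\Phi$, and is suppressed in the notation. The category $\D$ is semisimple and rigid \cite{KL,NT}.

\item $\widehat E$ is the Weyl module with top space $E\in\D$. Put $V^{\pr}=\{v\mid t\g[t]v=0\}$ and $C(E)=\Hom_G(E,V^{\pr})$. Each $c\in C(E)$ extends to a map $\widehat E\to V$. As the level is irrational, $\widehat E$ is irreducible when $E$ is, and
\[
V=\bigoplus_{E\text{ irreducible}}\widehat E\ot C(E),\qquad C=C(\C).
\]
Let $\pr:V\to V^{\pr}$ be the projection along $\widehat\g_-V$. We grade $C(E)$ by the weight in $V$. On $C$-modules, $L_{-1}$ refers to the coset conformal vector. The module $C(E)$ is \emph{$C_1$-cofinite} if the vectors $u_{-1}c$ with $u\in C_{>0}$ span a subspace of finite codimension.

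\item A \emph{highest weight} $C$-module is a module $M=\bigoplus_{n\in\frac12\Z_{\ge0}}M_n$, graded by $L_0$ up to a constant and generated by $M_0$, with $0<\dim M_0<\infty$.

\item For $\lambda\in\h^*$, put $\xi=\kappa^{-1}(\lambda+\rho)\in\h$. The \emph{class} of $\lambda$ is the image of $\exp(-2\pi i\xi)$ in $T/\mathsf W$. Write $\xi=\eta+\nu$, where $\eta\in\h\cap[\g,\g]$ satisfies $\alpha(\eta)=\q(\alpha(\xi))$ for all roots $\alpha$.
\end{itemize}

\begin{definition}
The weight $\lambda$ is \emph{reduced} if $0\le\alpha(\eta)\le1$ for all $\alpha>0$, and $\kappa(\nu,\alpha^\vee)\notin\Z_{<0}$ for all $\alpha$ in
\[
\Delta^+_\eta=\{\alpha\mid\alpha>0,\ \alpha(\eta)=0\}\cup\{-\alpha\mid\alpha>0,\ \alpha(\eta)=1\}.
\]
\end{definition}

Every class contains a reduced weight. Indeed, use the action of $\mathsf W\ltimes Q^\vee$ on $\xi$ to move $\eta$ into the closed fundamental alcove. Then $\Delta_\eta^+$ is a positive system in $\{\alpha\mid\alpha(\eta)\in\Z\}$. The stabilizer of $\eta$ acts on $\nu$ as the Weyl group of this root system, so the second condition can be met as well.

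\section{Intertwining operators among the multiplicity spaces}\label{sec:mult}

Let $\mathcal I$ be the intertwining operator from $\widehat E_1\times\widehat E_2$ to $\widehat{E_1\ot E_2}$ whose component on the top spaces is $z^\Omega$ \cite[Lecture~3]{EFK}. For $c_j\in C(E_j)$, define $\Y(c_1,z)c_2\in C(E_1\ot E_2)\{z\}$ by
\[
\bigl(\Y(c_1,z)c_2\bigr)\bigl(z^\Omega(e_1\ot e_2)\bigr)=\pr Y(c_1e_1,z)c_2e_2 .
\]
Let $\beta_\pm:E_2\ot E_1\to E_1\ot E_2$ be the flip followed by $e^{\mp\pi i\Omega}$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Y$ is an intertwining operator of $C$-modules, and
\begin{equation}\label{eq:factor}
Y(c_1w_1,z)c_2w_2=\bigl(\Y(c_1,z)c_2\bigr)\bigl(\mathcal I(w_1,z)w_2\bigr)\qquad(w_j\in\widehat E_j).
\end{equation}
\item In each weight, $\Y(c_1,z_1)\Y(c_2,z_2)c_3$ and $\Y(\Y(c_1,z_1-z_2)c_2,z_2)c_3$ are expansions of the same analytic function.
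\item $e^{zL_{-1}}\Y(c_2,e^{\pm\pi i}z)c_1=(\Y(c_1,z)c_2)\circ\beta_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobi identity holds because $\pr$ commutes with $C$. The Sugawara translation sends $c_1e$ to $\sum(x_a)_{-1}c_1(x^ae)$. Its contribution to the derivative of $\pr Y(c_1e_1,z)c_2e_2$ is $\Omega/z$, which the factor $z^{\Omega}$ accounts for. This gives the derivative property.

Both sides of \eqref{eq:factor} obey the same commutator and iterate formulas for the currents, and they agree after applying $\pr$ when $w_j\in E_j$. Hence they agree after applying $\pr\circ U(t\g[t])$, for all $w_j$. Since the Weyl modules are irreducible, they are equal.

Apply \eqref{eq:factor} twice to $\pr Y(c_1e_1,z_1)Y(c_2e_2,z_2)c_3e_3$, whose weight components are rational functions. The top components of the product and of the iterate of $\mathcal I$ are inverse to the two fundamental solutions $\Phi$ that define the associator. This proves (ii). Part (iii) follows from skew-symmetry in $V$.
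\end{proof}

\begin{lemma}\label{lem:span}
The coefficients of the series $\Y(c_1,z)c_2$ span $C(E_1\ot E_2)$.
\end{lemma}

\begin{proof}
Let $E$ be irreducible and $0\ne c\in C(E)$. By simplicity, $Y(b,z)ce$ has a nonzero vacuum component for some $b\in V$ and $e\in E$. The iterate formula for the currents lets us take $b\in V^{\pr}$. So there is $c^*\in C(E^*)$ such that the weight zero component of $\Y(c^*,z)c$ is $z^s\,\one\circ\ev$, where $\ev:E^*\ot E\to\C$ is an evaluation. A component of weight $n$ in $C(E')$, with $E'\subset E^*\ot E$ irreducible, has exponent $s+n-h_{E'}$, and $\q(h_{E'})=0$. Hence $\one\circ\ev$ is the whole coefficient of $z^s$. By Lemma~\ref{lem:Y}(ii), for $c'\in C(E'')$ we obtain:
\begin{equation}\label{eq:zig}
\text{the coefficient of $(z_1-z_2)^s$ in }\Y(c^*,z_1)\Y(c,z_2)c'\text{ is }c'\circ(\ev\ot1).
\end{equation}

We first show that every irreducible $G$-module occurs in $V^{\pr}$. Let $E$ and $E''$ occur, and let $\iota:E'\to E\ot E''$ be nonzero. If $C(E')=0$, then \eqref{eq:zig} gives $c'\circ(\ev\ot1)(1\ot\iota)=0$ for all $c'$. This is impossible, since $(\ev\ot1)(1\ot\iota)$ is onto $E''$ by rigidity. So the modules that occur are closed under duals and under constituents of tensor products. As $G$ acts faithfully, all of them occur.

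Now let $E_1$ be irreducible, and apply \eqref{eq:zig} with $E=E_1^*$ and $c'\in C(E_1\ot E_2)$. Compose with $1\ot\coev\ot1:E_1\ot E_2\to E_1\ot E_1^*\ot E_1\ot E_2$. By naturality, the weight components of the product then lie in the span under consideration. The coefficient in \eqref{eq:zig} becomes $c'$, so $c'$ lies in this span.
\end{proof}

\section{Conformal blocks with a highest weight module at the origin}\label{sec:blocks}

In this section all $C(E)$ are $C_1$-cofinite, and $M$ is an irreducible highest weight $C$-module.

For $u\in C_\Delta$ and a rational function $f$, put $u[f]_p=\Res_{t=p}f(t)Y(u,t-p)\,dt$. A \emph{block} at distinct points $z_1,\dots,z_n\in\C^\times$ is a linear map
\[
\Psi:C(E_1)\ot\dots\ot C(E_n)\ot M\longrightarrow M_0
\]
such that
\begin{equation}\label{eq:ward}
\sum_j\Psi\bigl(u[f]^{(j)}_{z_j}\mathbf c,m\bigr)+\Psi\bigl(\mathbf c,u[f]_0m\bigr)=f_\infty\,o(u)\Psi(\mathbf c,m).
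\end{equation}
Here $f$ has no finite poles except $0,z_1,\dots,z_n$, and $f=O(t^{\Delta-1})$ at infinity. The number $f_\infty$ is the coefficient of $t^{\Delta-1}$, and $o(u)=u_{\Delta-1}$. The right side is zero if $\Delta\notin\Z$.

Let $\mathcal B(E_1,\dots,E_n)$ be the sheaf of holomorphic families of blocks with
\begin{equation}\label{eq:hor}
\partial_j\Psi(\mathbf c,m)=\Psi(L_{-1}^{(j)}\mathbf c,m)-z_j^{-1}\Psi(\dots,c_j\circ h,\dots,m).
\end{equation}
It is covariant in each $E_j$. Locally, replacing each $c_j$ by $c_j\circ z_j^{h}$ removes the last term; we call this the \emph{untwisted} normalization.

\begin{proposition}\label{prop:ode}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal B(E_1,\dots,E_n)$ is a local system of finite rank.
\item Put $z_j=z_0+\varepsilon y_j$ for $j$ in a subset of the indices. A formal solution of \eqref{eq:ward} and \eqref{eq:hor} that is a finite sum of series $\varepsilon^s\sum_{l\ge0}a_l\varepsilon^{l/2}$, with $a_l$ holomorphic in the other variables, converges locally uniformly for small $\varepsilon\ne0$.
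\item For $c_1\in C(E_1)$ there is $N$, independent of $E_2$, $c_2$, $\Psi$ and $m\in M_0$, such that $\Psi(c_1,c_2,m;z,1)$ is $O(|z|^{-N})$ at $0$ and $O(|z|^N)$ at $\infty$ in every sector.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $f=t^j$ in \eqref{eq:ward} expresses all values of $\Psi$ through those with $m\in M_0$. For $m\in M_0$ and $\Delta>0$, take $f=t^e/(t-z_i)$, where $e$ is an integer and $\Delta-1\le e\le\Delta$. We get
\begin{equation}\label{eq:rec}
\begin{aligned}
z_i^e\Psi(u_{-1}^{(i)}\mathbf c,m)={}&-\sum_{l\ge0}\binom e{l+1}z_i^{e-l-1}\Psi(u_l^{(i)}\mathbf c,m)-\sum_{j\ne i}\sum_{l\ge0}\frac{f^{(l)}(z_j)}{l!}\Psi(u_l^{(j)}\mathbf c,m)\\
&+\delta_{e,\Delta-1}z_i^{-1}\Psi(\mathbf c,o(u)m)+\delta_{e,\Delta}\,o(u)\Psi(\mathbf c,m).
\end{aligned}
\end{equation}
Each term on the right has smaller total weight. Let $Q_j\subset C(E_j)$ be a finite-dimensional graded complement to the span of the vectors $u_{-1}c$. Then all values of $\Psi$ are combinations, with regular coefficients, of its values on $Q_1\ot\dots\ot Q_n\ot M_0$. By \eqref{eq:hor}, these satisfy a linear system that is regular on the configuration space. Germs therefore continue along all paths, which proves (i).

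For (ii), consider the functions $\varepsilon^{\wt\mathbf c}\Psi(\mathbf c,m)$. In \eqref{eq:rec}, a term with $u_l$ lowers the total weight by $l+1$, and its coefficient is $O(\varepsilon^{-l-1})$. So these functions are combinations of finitely many of them, with coefficients holomorphic in $\varepsilon^{1/2}$. Their span is stable under $\varepsilon\partial_\varepsilon$. The resulting system has a pole of order at most one in $\varepsilon^{1/2}$, so its formal solutions converge.

For (iii), consider $z^{\wt c_1}\Psi(c_1,c_2,m;z,1)$. Near $z=0$, use \eqref{eq:rec} with $e<\Delta$ for $i=1$, and with $e>\Delta-1$ for $i=2$. All coefficients are then holomorphic in $z^{1/2}$. For $i=1$, the terms that change $c_2$ carry the factor $z^{\Delta-e}$. We obtain a system with a simple pole whose residue acts only on $Q_1\ot M_0$. Its eigenvalues do not depend on $E_2$, and this gives the bound at $0$.

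Near $\infty$, use $e>\Delta-1$ for $i=1$, and $e<\Delta$ for $i=2$. All coefficients are holomorphic in $z^{-1/2}$. For $i=1$, the terms that change $c_2$ are $O(z^{\Delta-e-1})$. The residue involves only $Q_1$ and the target space $M_0$, and we conclude in the same way.
\end{proof}

Put $z_j=e^{i\phi_j}$, and let $B(E_1,\dots,E_n)$ be the space of sections over the contractible set
\[
\mathbb S_n=\{\phi_1>\dots>\phi_n>\phi_1-2\pi\}\subset\mathbb R^n.
\]
Define the fusion map $\m_i:B(\dots,E_i\ot E_{i+1},\dots)\to B(\dots,E_i,E_{i+1},\dots)$ by inserting at $z_{i+1}$ the series
\begin{equation}\label{eq:fus}
\bigl(\Y(c_i,z_i-z_{i+1})c_{i+1}\bigr)\circ z_{i+1}^{\Omega}(z_i/z_{i+1})^{-h\ot1}.
\end{equation}
The multivalued factors combine into $(z_i/z_{i+1}-1)^{-\Omega}(z_i/z_{i+1})^{-h\ot1}$. We take $\arg(z_i/z_{i+1}-1)$ near $\pi/2$, and $\arg(z_i/z_{i+1})$ near $0$. In the untwisted normalization, we are simply inserting $\Y$. By Lemma~\ref{lem:Y}(i) the result satisfies \eqref{eq:ward} and \eqref{eq:hor} formally, and it converges by Proposition~\ref{prop:ode}(ii). For two points we write $\m$ for $\m_1$.

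\begin{proposition}\label{prop:fusion}
The maps $\m_i$ are injective and satisfy $\m_i\m_i=\m_{i+1}\m_i$. The map $\m:B(X\ot Y)\to B(X,Y)$ is bijective.
\end{proposition}

\begin{proof}
Injectivity follows from Lemma~\ref{lem:span}. Insert the three-point function of Lemma~\ref{lem:Y}(ii) into a block. By Proposition~\ref{prop:ode}(ii), the sum over weights converges locally uniformly, so it may be expanded termwise along either diagonal. The two expansions are $\m_i\m_i$ and $\m_{i+1}\m_i$.

For surjectivity we use the untwisted normalization. A section $\Theta$ has a unique expansion in powers and logarithms of $z_1-z_2$. We claim that $\Theta$ is in the image of $\m_1$ exactly when the following holds.
\begin{itemize}
\item[$(*)$] There are no logarithms, and the coefficients satisfy every linear relation that holds among the coefficients of the series $\Y(c_1,z)c_2$.
\end{itemize}
Indeed, $(*)$ and Lemma~\ref{lem:span} define a family $\Xi$ with $\Theta=\m_1\Xi$ as series. The identities \eqref{eq:ward} and \eqref{eq:hor} for $\Xi$ follow from those for $\Theta$, by the commutator formula for $\Y$ and with $f$ regular at $z_1$.

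Let $\Psi\in B(X,Y)$. By \eqref{eq:ward}, a section of $B(X,\C,Y)$ is determined by its values with $\one$ in the middle place. Writing $X=X\ot\C$ and $Y=\C\ot Y$, we therefore have $\m_1\Psi=\m_2\Psi$ in $B(X,\C,Y)$. Apply $\coev:\C\to Y\ot Y^*$ in the middle place, and then $\m_2$. This gives $\Theta\in B(X,Y,Y^*,Y)$.

By associativity, the first expression shows that $\Theta$ is in the image of $\m_1$. The second shows that $\Theta=\m_3\Theta'$, where
\[
\Theta'=\m_2B(1,\coev\ot1)\Psi\in B(X,Y,Y^*\ot Y).
\]
By Lemma~\ref{lem:span}, the values of $\Theta'$ are finite combinations of coefficients of $\Theta$ in $z_3-z_4$. So $\Theta'$ inherits $(*)$, and $\Theta'=\m_1\Xi$. Apply $\ev$ in the last place and insert $\one$ there. The zigzag identity turns $\Theta'$ into $\Psi$. Hence $\Psi$ is in the image of $\m$.
\end{proof}

\section{Trace functors and the trigonometric KZ equation}\label{sec:trace}

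For $\lambda\in\h^*$, consider the flat system on the zero weight space $(E_1\ot\dots\ot E_n)[0]$:
\begin{equation}\label{eq:KZ}
z_j\partial_ju=-\Bigl(\xi^{(j)}+\sum_{i\ne j}r_{ji}(z_j/z_i)\Bigr)u,\qquad r(z)=\frac{\Omega^++z\Omega^-}{z-1}.
\end{equation}
Let $K_\lambda(E_1,\dots,E_n)$ be its space of solutions over $\mathbb S_n$. In particular, $K_\lambda(E)=E[0]$.

There are no resonances along the diagonals. So for each solution $u'$ of the fused system, there is a unique solution
\[
\m_iu'=\bigl(1+O(z_i-z_{i+1})\bigr)(z_i/z_{i+1}-1)^{-\Omega_{i,i+1}}u',
\]
and $\m_i$ is bijective. Near a triple collision the leading part of \eqref{eq:KZ} is the system that defines the associator of $\D$. Hence $\m_i\m_i=\m_{i+1}\m_i$ here too.

\begin{definition}
A \emph{trace functor} is a linear functor $F$ from $\D$ to vector spaces, with natural isomorphisms $\tau_{X,Y}:F(X\ot Y)\to F(Y\ot X)$ such that
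\[
\tau_{X\ot Y,Z}=\tau_{Y,Z\ot X}\,\tau_{X,Y\ot Z}.
\]
\end{definition}

Let $F$ be $B$ or $K_\lambda$. The map $(\phi_1,\dots,\phi_n)\mapsto(\phi_2,\dots,\phi_n,\phi_1-2\pi)$ induces an isomorphism $\varsigma:F(E_1,\dots,E_n)\to F(E_2,\dots,E_n,E_1)$. Put $\tau=\m^{-1}\varsigma\m$.

\begin{lemma}\label{lem:trace}
$B$ and $K_\lambda$ are trace functors. In both cases, the monodromy in $z=z_1$ of the two-point system with $z_2=1$ is generated by the operators $F(\beta_\pm)\tau_{E_1,E_2}$ on $F(E_1\ot E_2)$.
\end{lemma}

\begin{proof}
The branch choices in $\m_i$ involve only $z_i/z_{i+1}$. Hence $\varsigma\m_2=\m_1\varsigma$ and $\varsigma^2\m_1=\m_2\varsigma$ on two-point spaces. For the injective map $\m'=\m_1\m=\m_2\m$, this gives
\[
\m'\tau_{X,Y\ot Z}=\varsigma\m',\qquad\m'\tau_{X\ot Y,Z}=\varsigma^2\m'.
\]
The trace identity follows.

The group $\pi_1(\C\setminus\{0,1\})$ is generated by the two loops that follow the unit circle and pass on either side of $1$. Travelling along the circle gives $\tau$. Passing $1$ gives $F(\beta_\pm)$, by Lemma~\ref{lem:Y}(iii) for $B$ and by the asymptotics for $K_\lambda$.
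\end{proof}

We next relate \eqref{eq:KZ} to functionals on $V$. Let $x(t-1)^{-j}$ act as $x_{-j}$, and put
\[
\mathfrak p=\{g\in\g[(t-1)^{-1}]\mid g(0)\in\mathfrak b,\ g(\infty)\in\mathfrak b_-\}.
\]
Consider functionals $\varphi$ on $V$ with
\begin{equation}\label{eq:pward}
\varphi(gv)=\bigl(\lambda(g(\infty))-\lambda(g(0))\bigr)\varphi(v)\qquad(g\in\mathfrak p).
\end{equation}
Since $\mathfrak p+\g=\g[(t-1)^{-1}]$ and $\mathfrak p\cap\g=\h$, the corresponding coinvariants of $\widehat E$ are $E[0]$. Let $\varpi:\widehat E\to E[0]$ be the quotient map. The solutions of \eqref{eq:pward} are then in bijection with the natural families $\ell:E[0]\to C(E)^*$, through
\begin{equation}\label{eq:phiell}
\varphi(cw)=\ell(\varpi w)(c).
\end{equation}

\begin{lemma}\label{lem:two}
Let $\varphi$ and $\ell$ be related by \eqref{eq:phiell}. Define $\mathsf F(z)$ by $\mathsf F(z)(e_1\ot e_2)=\varphi(Y(c_1e_1,z-1)c_2e_2)$. For $u_0\in(E_1\ot E_2)[0]$ and $u(z)=(\m u_0)(z,1)$, we have
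\begin{equation}\label{eq:two}
\mathsf F(z)\,u(z)=\ell(u_0)\bigl((\Y(c_1,z-1)c_2)\circ z^{-h\ot1}\bigr)
\end{equation}
as series at $z=1$.
\end{lemma}

\begin{proof}
Put $\mathsf G(z)(e_1\ot e_2)=\varpi\,\mathcal I(e_1,z-1)e_2$. Its derivative is obtained by inserting $\sum(x_a)_{-1}x^ae_1$. Evaluate this by the $\mathfrak p$-invariance of $\varpi$. Use $g=x/(t-z)$ for $x\in\mathfrak b$, and $g=x/(t-z)+x/z$ for $x\in\n_-$. On the zero weight space this gives
\begin{align*}
z\mathsf G'&=\mathsf G\Bigl(\frac{z\Omega}{z-1}+\kappa^{-1}\lambda\ot1-\sum_{\alpha>0}(e_{-\alpha}e_\alpha\ot1+e_\alpha\ot e_{-\alpha})\Bigr)\\
&=\mathsf G\bigl(\xi\ot1+r(z)-h\ot1\bigr).
\end{align*}
The leading term of $\mathsf G$ is $(z-1)^\Omega$, so $\mathsf G(z)u(z)=z^{-h\ot1}u_0$. Now use \eqref{eq:factor} and the naturality of $\ell$.
\end{proof}

\section{The universal property of the KZ trace functor}\label{sec:univ}

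Until Corollary~\ref{cor:ell}, the derived group of $G$ is simply connected. The vertex algebra $V$ plays no role in this part.

\begin{proposition}\label{prop:cyc}
Let $\lambda$ be reduced, and let $S\subset K_\lambda$ be a subfunctor with $S(\C)=\C$. If every $S(X\ot Y)$ is stable under monodromy, then $S=K_\lambda$.
\end{proposition}

\begin{proof}
Put $\sigma=\exp(2\pi i\eta)$, and let $L$ be its centralizer. By Steinberg's theorem $L$ is connected. Its Lie algebra $\lv$ has the positive system $\Delta^+_\eta$. Define $\Omega_\lv^\pm$, $h_\lv$ and $\rho_\lv$ accordingly, and put $R=\nu\ot1-\Omega^+_\lv$.

\emph{Step 1: $S(X\ot Y)$ is stable under $\sigma\ot1$ and $R$.}
We may take $X$ and $Y$ irreducible. The center of $\g$ then contributes a scalar function to \eqref{eq:KZ}, which we discard. The function $v=z^{\eta\ot1}u$ satisfies
\[
zv'=-\Bigl(\nu\ot1+\frac{z+1}{2(z-1)}\Omega_\h+\sum_{\alpha>0}\frac{z^{\alpha(\eta)}e_\alpha\ot e_{-\alpha}+z^{1-\alpha(\eta)}e_{-\alpha}\ot e_\alpha}{z-1}\Bigr)v.
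\]
Since $0\le\alpha(\eta)\le1$, this is a Fuchsian system on a cover $z=s^d$. Its residues at $0$ and $\infty$ are $-dR$ and $d(\nu\ot1+\Omega^-_\lv)$. Its residues at the roots of unity are conjugate to $-\Omega$.

The first two residues are triangular with respect to the weights $\mu$ of $X$. Their eigenvalues are multiples of $\mu(\nu)\pm\frac12\mu(\kappa^{-1}\mu)$ by $\pm d$. So all eigenvalues of all residues lie in $\ker\q$.

The solutions from $S(X\ot Y)$ span a flat subbundle. As the singularities are regular, it extends to a subbundle of the trivial bundle on $\mathbb P^1$. Its degree is minus the sum of the traces of its residues. This is an integer in $\ker\q$, so it is zero. A degree zero subbundle of a trivial bundle is constant. The asymptotics at $s=1$ identify the constant fibre with $S(X\ot Y)$.

The fibre is stable under the residue at $0$, hence under $R$. Continuing $u=z^{-\eta\ot1}v$ once around $z=0$ shows that it is also stable under $\sigma\ot1$.

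\emph{Step 2: every $L$-homomorphism $\psi:Y\to Y'$ between $G$-modules maps $S(Y)$ into $S(Y')$.}
The conjugacy class $G/L$ of $\sigma$ is closed in $G$. So every equivariant morphism from it to a $G$-module extends to $G$. Consequently $\psi$ is the image of $\sigma|_X$ under a $G$-map $X\ot X^*\to\Hom(Y,Y')$, for some $X$. For $y\in S(Y)$ we have $1_X\ot y\in S(X\ot X^*\ot Y)$. Step~1 gives $\sigma|_X\ot y\in S(X\ot X^*\ot Y)$. Applying the $G$-map gives $\psi(y)\in S(Y')$.

\emph{Step 3.}
Let $\mathsf M$ be the Verma module of $\lv$ with highest weight $\kappa(\nu,\cdot)-\rho_\lv$ and highest vector $v^+$. Let $\mathsf M^-$ be the lowest weight Verma module of the opposite weight, generated by $v^-$. Identify $Y[0]$ with the coinvariants $(\mathsf M^-\ot Y\ot\mathsf M)_\lv$, through $y\mapsto[v^-\ot y\ot v^+]$.

On $(X\ot Y)[0]$, the Casimir tensor of $\lv$ acting on $X$ and $\mathsf M$ becomes $R-h_\lv\ot1$. By Steps~1 and~2 it preserves $S(X\ot Y)$. Apply it to $1_\g\ot y\in S(\g\ot\g^*\ot Y)$, and project $\g\ot\g^*$ equivariantly onto $\operatorname{ad}\g$. It follows that the operation
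\[
[v^-\ot y\ot w]\longmapsto\sum_a[v^-\ot x_a\ot y\ot x^aw]
\]
maps $S(Y)$ to $S(\g\ot Y)$, where $x_a,x^a$ are dual bases of $\lv\cap[\g,\g]$. Start from $S(\C)$, iterate, and use Step~2. Since the center of $\g$ acts on $\mathsf M$ by scalars, we get
\begin{equation}\label{eq:inS}
[v^-\ot\gamma v^+]\in S(Y)\qquad\text{for all }\gamma\in(Y\ot U(\lv))^L.
\end{equation}

The highest weight of $\mathsf M$ is dominant, because $\lambda$ is reduced. Hence $\mathsf M$ is projective in category $\mathcal O$, and $U(\lv)$ maps onto the ad-finite endomorphisms of $\mathsf M$ \cite{BG,Jantzen}. So every homomorphism $\mathsf M\to Y\ot\mathsf M$ comes from some $\gamma$ as in \eqref{eq:inS}.

A nonzero functional on $Y[0]$ is a nonzero homomorphism from $Y\ot\mathsf M$ to the dual Verma module. Its image contains the socle, which is the irreducible quotient of $\mathsf M$. By projectivity there is $\gamma$ such that the functional does not vanish on $[v^-\ot\gamma v^+]$. Therefore $S(Y)=Y[0]$.
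\end{proof}

We now introduce the universal object. Let $\U(Y)$ be spanned by symbols $[f]$, linear in $f\in\Hom(X,X\ot Y)$, subject to $[fg]=[(g\ot1)f]$ for $g:X\to X'$ and $f:X'\to X\ot Y$. Then
\[
\U(Y)=\bigoplus_{X\text{ irreducible}}\Hom(X,X\ot Y).
\]
In particular, $Z=\U(\C)$ is the representation ring $\C[T]^{\mathsf W}$. It acts on $\U(Y)$ by $X'\cdot[f]=[1_{X'}\ot f]$. For $f:X\to X\ot Y\ot Y'$, put $\tau_{Y,Y'}[f]=[f\ot1_Y]\in\U(Y'\ot Y)$. This map is $Z$-linear.

For a trace functor $F$ and $b\in F(\C)$, let $\theta([f],b)$ be the image of $b$ under
\[
F(\C)\xrightarrow{\coev}F(X\ot X^*)\xrightarrow{\ \tau\ }F(X^*\ot X)\xrightarrow{1\ot f}F(X^*\ot X\ot Y)\xrightarrow{\ev}F(Y).
\]
This is well defined and natural in $Y$. Splitting the rotation of a tensor product by the trace identity, and using the zigzag identity, gives
\begin{equation}\label{eq:theta}
\theta(\tau a,b)=\tau\,\theta(a,b),\qquad\theta(X'\cdot a,b)=\theta\bigl(a,\theta(X',b)\bigr).
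\end{equation}
For $F=K_\lambda$, write $\theta_\lambda(a)=\theta(a,1)$. This vector depends holomorphically on $\lambda$.

\begin{lemma}\label{lem:hopf}
For $X\in Z$ we have $\theta_\lambda(X)=\operatorname{ch}_X(\exp(-2\pi i\xi))$.
\end{lemma}

\begin{proof}
Replace $(\xi,\Omega)$ by $(\hbar\xi,\hbar\Omega)$. The left side becomes a meromorphic function of $\hbar$, regular at $0$ and $1$. Its Taylor coefficients at $0$ are given by iterated integrals, and are polynomial in $\xi$. So it is enough to treat formal $\hbar$ and dominant integral $\lambda$.

The system \eqref{eq:KZ} is the rational KZ system with a Verma module at the origin, multiplied by $\prod z_j^{-h}$. It maps onto the system with the finite-dimensional module $L(\lambda)$ at the origin, isomorphically for $E=\C$. Thus $\theta_\lambda(X)$ is the scalar by which a loop coloured by $X$ acts on a strand coloured by $L(\lambda)$. The factors $z_j^{-h}$ give the loop the zero framing. By the Drinfeld--Kohno theorem, this is the Hopf link value $\operatorname{ch}_X(\exp(\pm2\pi i\hbar\xi))$ \cite[Section~3.3]{BK}. The sign is found by putting $\Omega=0$.
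\end{proof}

Let $\mathfrak m_\lambda\subset Z$ be the maximal ideal of the class of $\lambda$.

\begin{proposition}\label{prop:univ}
If $\lambda$ is reduced, then $\theta_\lambda$ induces an isomorphism $\U(Y)/\mathfrak m_\lambda\U(Y)\to K_\lambda(Y)$.
\end{proposition}

\begin{proof}
Let $\mathcal O_\lambda$ be the ring of holomorphic germs at $\lambda$. Lemma~\ref{lem:hopf} makes it a $Z$-algebra. It is flat, because $\C[T]$ is free over $Z$ \cite{Steinberg}. By \eqref{eq:theta} we have a map
\[
\Theta:\mathcal O_\lambda\ot_Z\U(Y)\longrightarrow\mathcal O_\lambda\ot Y[0].
\]
It suffices to show that $\Theta$ is bijective.

The image of $\theta_\lambda$ is a subfunctor stable under $\tau$. By Lemma~\ref{lem:trace} and Proposition~\ref{prop:cyc}, it is all of $K_\lambda$. So $\Theta$ is surjective by Nakayama's lemma.

For $g:Y\ot X'\to X'$, let $T_g:F(Y)\to F(\C)$ be the composite of $\coev_{X'}\ot1$, the rotation of $X'$, the map $1\ot g$, and $\ev_{X'}$. The same composite defines a $Z$-linear map $T_g:\U(Y)\to Z$, and $\theta_\lambda T_g=T_g\theta_\lambda$. By the zigzag identity,
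\[
T_g[f]=[(1\ot g)(f\ot1)].
\]

These maps separate the elements of $\U(Y)$. Suppose that $a$ has a nonzero component $f:X\to X\ot Y$ with $X$ irreducible, and take $X'=X^*$. Only $f$ contributes to the coefficient of the trivial representation in $T_ga$. That coefficient is the scalar by which $(1\ot g)(f\ot1)$ acts on $\coev_X$. Write $(f\ot1)\coev_X=(1\ot g')\coev_X$ with $g'\ne0$, and let $g$ be a left inverse of $g'$. Then the coefficient is $1$.

Hence $\U(Y)$ is torsion free, and any finitely generated submodule $\U'$ embeds in some $Z^l$ by finitely many maps $T_g$. By flatness, $\mathcal O_\lambda\ot_Z\U'$ embeds in $\mathcal O_\lambda^l$. This embedding factors through $\Theta$. So $\Theta$ is injective.
\end{proof}

We return to an arbitrary $G$ and to the assumptions of Section~\ref{sec:blocks}. Let $b_M\in B(\C)$ be the block obtained by projecting $Y_M(u,z)m$ to $M_0$.

\begin{corollary}\label{cor:ell}
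There are a reduced weight $\lambda$ and a nonzero natural transformation $\ell:K_\lambda\to B$ that commutes with $\tau$. If the derived group of $G$ is simply connected, then $\lambda$ may be replaced by any reduced weight of the same class.
\end{corollary}

\begin{proof}
Let $\widetilde G\to G$ be a finite central cover with simply connected derived group, taking $\widetilde G=G$ if possible. Form $\U$ and $Z$ for $\widetilde G$. For $Y\in\D$, define $\vartheta:\U(Y)\to B(Y)$ to be $\theta(\cdot,b_M)$ on the summands with $X\in\D$, and zero on the others. Tensoring with objects of $\D$ preserves the character of $\ker(\widetilde G\to G)$. So $\vartheta$ is natural and commutes with $\tau$.

The ring $Z$ acts on such transformations by precomposition. By \eqref{eq:theta} and $\dim B(\C)<\infty$, the representation ring of $G$ generates a finite-dimensional space from $\vartheta$. Since $Z$ is finite over that ring, $Z\vartheta$ is finite-dimensional. It is nonzero, so it contains a nonzero element killed by some $\mathfrak m_\lambda$. Choose $\lambda$ reduced and apply Proposition~\ref{prop:univ}.
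\end{proof}

\section{Realization of $C$-modules}\label{sec:real}

We need a form of Li's regular representation \cite{LiReg}. Call $a\in V$ \emph{tame} for $\varphi\in V^*$ if there is $N$ with the following property. For every $v\in V$, the series $\varphi(Y(a,z-1)v)$ is the expansion of a rational function with poles only at $0,1,\infty$, of order at most $N$ at $0$ and $\infty$. Let $\mathcal R$ be the space of those $\varphi$ for which all $a$ are tame. For $\varphi\in\mathcal R$, let $(Y(a,z)\varphi)(v)$ be the expansion of this rational function at $z=0$.

\begin{lemma}\label{lem:reg}
The tame vectors for a given $\varphi$ form a vertex subalgebra, and $\mathcal R$ is a weak $V$-module.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be tame, and choose a large $N$ independent of $v$. By locality,
\[
z^Ny^N(z-y)^N\varphi\bigl(Y(a,z-1)Y(b,y-1)v\bigr)
\]
is a Laurent series in $z-1$ and $y-1$, symmetric under exchange of the two fields. By tameness its degree in each variable is at most $3N$. So it is a Laurent polynomial, and the correlation function is a rational function $P(z,y)$.

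Both $\Res_{z=y}(z-y)^jP$ and $\Res_{z=0}z^jP$ have poles at $y=0,\infty$ of order bounded independently of $v$. The first fact shows that $a_jb$ is tame for $\varphi$. The second shows that $b$ is tame for $a_j\varphi$. The two products and the iterate of the fields $a,b$, applied to $\varphi$ and evaluated at $v$, are the three standard expansions of $P$ near $z=y=0$. This is the Jacobi identity.
\end{proof}

\begin{theorem}\label{thm:real}
Assume that all $C(E)$ are $C_1$-cofinite. Let $M$ be an irreducible highest weight $C$-module, and let $\lambda$ be as in Corollary~\ref{cor:ell}. Then $M$ embeds in $\Sing_\lambda(W)$ for an irreducible weak $V$-module $W$.
\end{theorem}

\begin{proof}
For $m'\in M_0^*$ and $m\in M$, define $\varphi_m\in V^*$ by
\[
\varphi_m(cw)=m'\bigl(\ell(\varpi w)(c,m)\big|_{z_1=1}\bigr).
\]
Since $\ell\ne0$, we can choose $m'$ so that $m\mapsto\varphi_m$ is nonzero. Let $m\in M_0$. We show that $\varphi_m\in\mathcal R$. By Lemma~\ref{lem:reg}, it is enough to show that the currents and the vectors of $V^{\pr}$ are tame.

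The functional $\varphi_m$ satisfies \eqref{eq:pward}. By the strong residue theorem, the form $\varphi_m(Y(x,z-1)v)\,dz$ is rational for $x\in\g$, with at most simple poles at $0$ and $\infty$. Its residue at $0$ is zero for $x\in\n$, and is $\lambda(x)\varphi_m(v)$ for $x\in\h$. So the currents are tame.

Next let $a=c_1e_1$ and $v=c_2e_2$ lie in $V^{\pr}$. By \eqref{eq:fus}, identity \eqref{eq:two} reads
\[
\mathsf F(z)\,(\m u_0)(z,1)=m'\bigl((\m\ell(u_0))(c_1,c_2,m;z,1)\bigr).
\]
The functional $\mathsf F$ vanishes on vectors of nonzero weight, and the solutions $\m u_0$ span the zero weight space at every point. So $\mathsf F$ converges and continues along all paths in $\C\setminus\{0,1\}$. By Lemma~\ref{lem:trace}, $\ell$ commutes with monodromy. Therefore $\mathsf F$ is single-valued.

The residues of \eqref{eq:KZ} at $0$ and $\infty$ are triangular. Their eigenvalues are $\pm(\mu(\xi)\pm\frac12\mu(\kappa^{-1}\mu))$, with $\mu$ a weight of $E_1$. Together with Proposition~\ref{prop:ode}(iii), this shows that $\mathsf F$ is rational. Its pole orders at $0$ and $\infty$ are bounded independently of $E_2$ and $c_2$.

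The bound extends to all $v\in V$. For $x$ in $\n$, $\h$ or $\n_-$, and for $j\ge1$, identity \eqref{eq:pward} gives constants $\gamma,\gamma'$ with $\varphi_m(x_{-j}v)=\gamma\varphi_m(x_0v)+\gamma'\varphi_m(v)$. Moreover,
\[
Y(a,z-1)x_{-j}v=x_{-j}Y(a,z-1)v-(z-1)^{-j}Y(x_0a,z-1)v .
\]
Induction on the affine degree of $v$, for all $a\in c_1(E_1)$ at once, shows that $a$ is tame. Thus $\varphi_m\in\Sing_\lambda(\mathcal R)$.

Now let $u\in C$ and $m\in M$. By \eqref{eq:ward} and the strong residue theorem, $\varphi_m(Y(u,z-1)v)$ is rational, with expansion $\varphi_{Y(u,z)m}(v)$ at $0$. Since $M_0$ generates $M$, the map $m\mapsto\varphi_m$ is a nonzero $C$-homomorphism $M\to\Sing_\lambda(\mathcal R)$. It is injective because $M$ is irreducible.

The $V$-module generated by $M$ is generated by any nonzero vector of $M$. It therefore has an irreducible quotient $W$, and $M$ embeds in $W$.
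\end{proof}

\section{Classification of irreducible highest weight $C$-modules}\label{sec:class}

In this section the derived group of $G$ is simply connected and $\lambda$ is reduced.

\begin{proposition}\label{prop:gen}
Let a weak $V$-module $W$ be generated by a $C$-submodule $N\subset\Sing_\lambda(W)$ on which $L_0$ is diagonalizable. Then the natural map $\Sing_\lambda(W)\to(W/\widehat\n_-W)_\lambda$ is bijective, and $\Sing_\lambda(W)=N$.
\end{proposition}

\begin{proof}
The module $W$ is graded by $L_0$. By the commutator formula, $\widehat\n$ acts locally finitely on it. So for each simple ideal of $\g$, it is a union of modules in category $\mathcal O$, with derivation $-L_0$.

For a positive real root $\beta=\alpha+n\delta$ of the $s$-th ideal, we have
\[
\langle\widehat\lambda+\widehat\rho,\beta^\vee\rangle=\frac{2\kappa_s}{(\alpha,\alpha)}\bigl(\alpha(\xi)+n\bigr).
\]
If this is an integer, then $\alpha(\eta)+n=0$. In that case $\alpha\in\Delta_\eta^+$, and the integer equals $\kappa(\nu,\alpha^\vee)$, which is nonnegative. Thus $\widehat\lambda$ is maximal in its linkage class, for every value of the derivation.

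Decompose $W$ into blocks \cite{DGK}. In the block of $\widehat\lambda$, the whole weight space of $\widehat\lambda$ is singular and maps isomorphically onto the coinvariants. The other blocks have neither singular vectors nor coinvariants of this weight. Treat the simple ideals one at a time, and the center by the Stone--von Neumann theorem. This proves the first assertion.

Let $w'$ be a homogeneous functional on $(W/\widehat\n_-W)_\lambda$ that vanishes on $N$. We must show that $w'=0$. For homogeneous $w\in N$, the functional $\varphi(v)=w'(Y(v,1)w)$ satisfies \eqref{eq:pward}. Let $\ell$ correspond to it, and put $S=\ker\ell$. Then $S(\C)=\C$, since $w'$ vanishes on $C\cdot w$.

For homogeneous $a$ and $b$, the series $w'(Y(a,z_1)Y(b,z_2)w)$ is homogeneous. After multiplication by a power of $z_1-z_2$, it is bounded below in both variables. So it is rational, and hence so is the function $\mathsf F$ of Lemma~\ref{lem:two}.

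By \eqref{eq:two} and Lemma~\ref{lem:span}, a vector $u_0$ lies in $S(E_1\ot E_2)$ exactly when $\mathsf F(z)(\m u_0)(z,1)=0$ for all $c_1,c_2$. This condition is invariant under monodromy. Proposition~\ref{prop:cyc} gives $\ell=0$. So $w'$ vanishes on $V\cdot w$ for every $w\in N$, and $w'=0$.
\end{proof}

\begin{theorem}\label{thm:class}
Assume that all $C(E)$ are $C_1$-cofinite. Then the map of Theorem~\textup{\ref{thm:main}(ii)} is a bijection.
\end{theorem}

\begin{proof}
Let $W$ be irreducible, and suppose that $\Sing_\lambda(W)$ contains an eigenvector of $L_0$. Then $W$ is graded. On $\Sing_\lambda(W)$, the operators $L_0$ of $V$ and of $C$ differ by a constant, so all $C$-submodules are graded. By Proposition~\ref{prop:gen}, $\Sing_\lambda(W)$ is irreducible. The map is therefore well defined. It is surjective by Theorem~\ref{thm:real} and the last sentence of Corollary~\ref{cor:ell}.

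We next show that $M=\Sing_\lambda(W)$ determines the class of $\lambda$. Let $p$ be the composite $W\to(W/\widehat\n_-W)_\lambda\cong M\to M_0$. For $e\in E[0]$, put
\[
\ell(e)(c,m;z)=p\bigl(Y(ce,z)m\bigr).
\]
This is a block. It satisfies \eqref{eq:hor} by the computation in Lemma~\ref{lem:two} with $E_2=\C$. So $\ell:K_\lambda\to B$ is natural, and $\ell(1)=b_M$.

As above, $\mathsf F$ is rational. By \eqref{eq:two}, $\ell$ commutes with monodromy, and hence with $\tau$ by Lemma~\ref{lem:trace}. Lemma~\ref{lem:hopf} now gives
\[
\theta(X,b_M)=\operatorname{ch}_X(\exp(-2\pi i\xi))\,b_M\qquad(X\in Z).
\]
The left side depends only on $M$, so the same is true of the class.

Finally, let $W_1$ and $W_2$ be irreducible with $\Sing_\lambda(W_1)\cong\Sing_\lambda(W_2)\cong M$. Let $W\subset W_1\oplus W_2$ be generated by the graph of an isomorphism. By Proposition~\ref{prop:gen}, $\Sing_\lambda(W)$ is this graph. So $W$ contains neither $W_1$ nor $W_2$, and it projects isomorphically onto both.
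\end{proof}

\section{$C_1$-cofiniteness of the multiplicity spaces}\label{sec:cof}

We begin with orbifolds. No conformal vector is required in the next lemma.

\begin{lemma}\label{lem:orb}
Let $A=\bigoplus_{n\in\frac12\Z_{\ge0}}A_n$ be a simple, strongly finitely generated vertex algebra with $A_0=\C\one$. Let a reductive group $G$ act algebraically on $A$ by graded automorphisms. Then $\Hom_G(E,A)$ is a $C_1$-cofinite $A^G$-module for every irreducible $E$.
\end{lemma}

\begin{proof}
Let $\varphi:A_d\to E$ be a nonzero $G$-map, extended by zero to $A$, which kills $u_{-1}v$ for all $u\in A^G_{>0}$ and $v\in A$. It then kills $u_{-j}v$ for all $j\ge1$. We must bound $d$ in terms of $E$.

Fix a finite-dimensional $G$-stable space $U\subset A_{>0}$ of strong generators, and a decomposition of $U$ into homogeneous irreducible summands. Filter $A$ by the sum of the weights of the generators in a monomial \cite{LiFil}. The associated graded algebra is a quotient of $\operatorname{Sym}(U\ot\C^\infty)$.

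On the first filtration step where it is nonzero, $\varphi$ induces a map that kills the ideal generated by the invariants of positive degree. By Weyl's polarization theorem \cite{Weyl}, applied to $U^{\oplus\infty}\oplus E^*$, the covariants of type $E$ are generated over the invariants in degrees at most some $s_E$. So, if $d>0$, some function
\[
f=\varphi\bigl(Y(a,z_0)Y(a^2,y_2)\cdots Y(a^s,y_s)\one\bigr),\qquad s\le s_E,
\]
is nonzero, with each vector in one of the chosen summands. It is rational and homogeneous, of degree $d$ minus the sum of the weights. By symmetry it suffices to bound its degree in $z_0$.

We use the following cluster property. Suppose that some of the fields in such a function form a $G$-invariant tensor, and translate their variables by $t$. As $t\to\infty$, the function tends to the vacuum expectation of these fields times the function of the remaining ones. Indeed, the expansion at $t=\infty$ consists of terms $\varphi(Y(u,t)v)$ with $u\in A^G$. For $\wt u>0$ these contain only negative powers of $t$. The same property holds for the vacuum expectation in place of $\varphi$, without the invariance assumption.

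Let $e_1,\dots,e_r$ be a basis of the summand containing $a$. By simplicity there is a homogeneous $G$-submodule of $A$ with a dual basis $b^1,\dots,b^r$, such that $Y(e_i,z)Y(b^j,w)$ has vacuum expectation $\delta_{ij}(z-w)^{-l}$. Fix one for each summand. Put $\mathsf B(z,w)=\sum_iY(e_i,z)Y(b^i,w)$. For a permutation $\pi$ of $\{0,\dots,r\}$, let
\[
P_\pi=\Pi\cdot\varphi\Bigl(Y(a,z_{\pi0})\prod_{j=1}^r\mathsf B(z_{\pi j},w_j)\prod_{i=2}^sY(a^i,y_i)\one\Bigr).
\]
Here $\Pi$ is the product of the $N$-th powers of all differences of the $n=2r+s$ variables, and $N$ is a common locality order for the finitely many fields involved. The $P_\pi$ are polynomials. An $r$-dimensional space has no nonzero alternating tensor of degree $r+1$, so $\sum_\pi\sgn(\pi)P_\pi=0$.

By the cluster property, $(\partial_{z_{\pi j}}+\partial_{w_j})^{N'}P_\pi=0$ for $N'=2N(n-2)+1$. Therefore
\[
\mathsf D=\prod_{j=1}^r(\partial_{z_0}+\partial_{w_j})^{N'}
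\]
kills every $P_\pi$ with $\pi0\ne0$. It must then kill $P=\sum_{\pi0=0}\sgn(\pi)P_\pi$ as well.

Translate all $z_j,w_j$ with $j\ge1$ by $t$. By the cluster property, the coefficient of $t^{2rsN}$ in $P$ is $\pm\Delta\cdot\widetilde f$. Here $\widetilde f$ is $f$ with its denominators cleared. The polynomial $\Delta$ is the vacuum expectation of $\sum_{\pi0=0}\sgn(\pi)\prod_j\mathsf B(z_{\pi j},w_j)$, with its denominators cleared. When the pairs $(z_j,w_j)$ are moved far apart, this expectation tends to
\[
\sum_{\pi\in S_r}\sgn(\pi)\,r^{\operatorname{cycles}(\pi)}\prod_j(z_j-w_j)^{-l}=r!\prod_j(z_j-w_j)^{-l}.
\]
So $\Delta\ne0$.

Since $\mathsf D$ commutes with translations, $\mathsf D(\Delta\widetilde f)=0$. The part of top degree in the $w_j$ gives $\partial_{z_0}^{rN'}\widetilde f=0$. This is the required bound.
\end{proof}

The following is a variant of the deformable families of \cite{CL1}. Let $R=\C[\epsilon]_{(\epsilon)}$.

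\begin{definition}\label{def:family}
A \emph{large level family} is a $\frac12\Z_{\ge0}$-graded vertex algebra $V_R$ over $R$, whose weight spaces are free of finite rank, with weight zero part $R\one$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $V_R[\epsilon^{-1}]$ has a conformal vector and primary currents $\g$, whose zero modes integrate to a faithful action of $G$ on $V_R$;
\item $\epsilon\g\subset V_R$, and $\epsilon^2\kappa$ is regular and nondegenerate at $\epsilon=0$;
\item $V_R/\epsilon V_R=\mathcal H\ot A$, where $\mathcal H$ is the Heisenberg algebra generated by $\epsilon\g$, and $A$ is simple and strongly finitely generated.
\end{enumerate}
\end{definition}

Such a family can be specialized at all but countably many values of $\epsilon$.

\begin{theorem}\label{thm:cof}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ is a torus and $V$ is strongly finitely generated, then all $C(E)$ are $C_1$-cofinite.
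\item All but countably many specializations of a large level family are simple, have irrational level, and have $C_1$-cofinite multiplicity spaces. If the family is defined over $\overline\Q$, the exceptional values are algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $V^G=V^k(\g)\ot C$, and the $E$-isotypic component of $V$ is $\widehat E\ot C(E)$. The projection $\pr$ maps its $C_1$-subspace over $V^G$ into the $C_1$-subspace of $C(E)$. Apply Lemma~\ref{lem:orb}.

(ii) The functions $\kappa_s^{-1}$ vanish at $\epsilon=0$. So no rational combination of them is a nonzero constant, and the level is irrational outside a countable set.

Simplicity means that for every homogeneous $a\ne0$, some $b_ja$ is a nonzero multiple of $\one$. In each weight, this is the nonvanishing of a minor. It holds at $\epsilon=0$, and hence outside a countable set.

By (2), the Sugawara operator $L_0$ preserves $V_R$ and reduces to the operator $L_0$ of $\mathcal H$. Its eigenvalues are $n+h_E$, where $n$ is the affine degree and $h_E\in\epsilon^2R$. Eigenvalues with different $n$ remain distinct modulo $\epsilon$. So in each weight, $\pr$ is a polynomial in this operator with coefficients in $R$.

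It follows that $C$ and $C(E)$ have free $R$-forms, which reduce to $A^G$ and $\Hom_G(E,A)$. By Lemma~\ref{lem:orb}, the map
\[
\bigoplus_{i>0}C_i\ot C(E)_{d-i}\longrightarrow C(E)_d,\qquad u\ot c\longmapsto u_{-1}c,
\]
is surjective at $\epsilon=0$ for all $d$ greater than some $d_E$. For each such pair $(E,d)$, it remains surjective outside the zeros and poles of a minor. There are countably many pairs. If the family is defined over $\overline\Q$, all the rational functions used have algebraic coefficients.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Diagonal cosets}
Let $\g$ be simple. Let $F$ be a simple, strongly finitely generated vertex operator algebra, graded as in Section~\ref{sec:setup}, with primary $\g$-currents of level $l$. Examples are $L_l(\g)$ with $l$ noncritical, and $\beta\gamma$-systems. Rescale the generators of $V^k(\g)$ by $\epsilon=k^{-1/2}$. Then $V^k(\g)\ot F$ is a large level family with $A=F$.

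\begin{corollary}
For all but countably many $k$, every irreducible highest weight module for $\Com(V^{k+l}(\g),V^k(\g)\ot F)$ is realized on diagonal singular vectors of an irreducible weak $V^k(\g)\ot F$-module.
\end{corollary}

\subsection{Cosets of affine vertex algebras and $\mathcal W$-algebras}
Let $\g'$ be a simple Lie algebra and $f\in\g'$ a nilpotent element, possibly zero. Let $\g$ be the Lie algebra of a connected reductive subgroup centralizing an $\mathfrak{sl}_2$-triple through $f$. After conjugation these data are defined over $\overline\Q$. By \cite[Sections~3 and~4]{CL2}, rescaling the generators of $\mathcal W^k(\g',f)$ by $k^{-1/2}$ gives a family whose limit is a simple free field algebra. It is therefore a large level family.

\begin{corollary}
For every transcendental $k$, Theorem~\textup{\ref{thm:main}} applies to the coset of $\mathcal W^k(\g',f)$ by the affine subalgebra of $\g$.
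\end{corollary}

Part (ii) of that theorem applies, for instance, to $\mathfrak{gl}_m\subset\mathfrak{sl}_{m+n}$ and $\mathfrak{sp}_{2m}\subset\mathfrak{sp}_{2m+2n}$, where $G$ is $GL_m$ and $Sp_{2m}$. It also applies to the hook-type cosets $\mathcal C^\psi(n,m)$ of \cite{CL2} with $n,m\ge1$.

\subsection{Parafermion vertex algebras}
Let $V=L_k(\g')$ with $k\ne0,-h^\vee$, and let $\g$ be a Cartan subalgebra. Every weight is reduced, and the class of $\lambda$ is $\lambda$ modulo $kP^\vee$. By Theorem~\ref{thm:cof}(i), Theorem~\ref{thm:main} applies to $N_k(\g')$ at all these levels.

For $\g'=\mathfrak{sl}_2$, the results of \cite{AW} are more precise. There the module $W$ is identified explicitly, and $M_0$ is placed in its top space. The second feature does not extend to all types.

\begin{remark}\label{rem:G2}
Let $\g'$ be of type $G_2$, let $k$ be irrational, and let $M=\Sing_\beta(V)$ for a root $\beta$. By Theorem~\textup{\ref{thm:main}(ii)}, the irreducible modules $W$ with $\Sing_\lambda(W)\cong M$ for some $\lambda$ are the spectral flows of $V$. Every nonzero coweight of $G_2$ takes a value at least $2$ on some root. So only $V$ itself is bounded below, and $M$ does not meet its top space $\C\one$. Thus Theorem~\textup{\ref{thm:main}} cannot be obtained by restricting top spaces along the map of Zhu's algebras $A(C)\to A(V)$.
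\end{remark}

\end{document}
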